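# Global well-posedness of the stochastic thin-film equation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic thin-film equation with spatially coloured noise on the two-dimensional torus. For the Navier-slip mobilities $u^2$ and $u^3+\beta u^2$ and a sufficiently steep power-law repulsive potential, we prove that strictly positive data generate a unique global solution, which is smooth in space and never ruptures. The required steepness is an absolute constant. We also construct martingale solutions for the no-slip mobility $u^3$, and more generally for $u^n$ with $2\le n\le4$, both without a potential and with the Lennard-Jones potential. Earlier global results in two dimensions gave only martingale solutions, and only for the mobility $u^2$. The main tool is a Morrey norm of the energy density which the fourth-order flow cannot increase at small scales.

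## 1. Introduction

The height $u$ of a thin viscous film subject to surface tension, molecular forces and thermal fluctuations is modelled [6, 14] by

$$
du=\nabla\cdot\Big(m(u)\nabla\big(-\Delta u+\Phi'(u)\big)+\nu\, g'(u)^2\nabla u\Big)dt+\sum_k\nabla\cdot\big(g(u)\psi_k\big)\,dW^k,\qquad g=\sqrt m. \tag{1.1}
$$

We work on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. The $W^k$ are independent Brownian motions, $\nu\ge0$, and the vector fields $\psi_k$ satisfy $\sum_k\|\psi_k\|_{C^j}^2<\infty$ for every $j$. The choice $\nu=0$ gives the Itô equation. The Stratonovich equation is obtained when

$$
\sum_k\psi_k\otimes\psi_k=2\nu I,\qquad \sum_k\psi_k\,\nabla\cdot\psi_k=0, \tag{Strat}
$$

as is the case for spatially homogeneous noise with independent, identically distributed components.

The physical mobility is $m(u)=u^3+\beta u^2$, with $\beta>0$ for Navier slip and $\beta=0$ for no slip. The standard interface potential is the Lennard-Jones potential $\Phi(u)=u^{-8}-u^{-2}$.

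### Previous results

In one dimension, martingale solutions were constructed for $m=u^2$ by Fischer and Grün [8] and by Gess and Gnann [9]. For $m=u^n$ they were constructed by Dareiotis, Gess, Gnann and Grün [5] when $8/3\le n<4$, and by Sauerbrey [17] when $2<n<3$.

Agresti and Sauerbrey [1] proved local well-posedness in every dimension, and global well-posedness in one dimension for repulsive potentials. They remark that global well-posedness in two dimensions seems out of reach of their approach.

In two dimensions, the known global results are those of Sauerbrey [16], without a potential, and of Metzger and Grün [15], with one; see also the recent review in [10, §2.7]. Both treat only $m=u^2$, for which the noise is linear. Neither gives uniqueness or excludes rupture.

The obstacle is that in two dimensions the energy controls neither $\max u$ nor $\min u$. Even for $\partial_tu=-\nabla\cdot(u^n\nabla\Delta u)$, boundedness and Hölder continuity were proved only recently, by Cornalba, Fischer and Maringová Kokavcová [4]. Their range of $n$ was extended in [11].

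### Results

We use the following hypotheses.

- **(M)** $g\in C^\infty(0,\infty)$, and for some $K$ we have $0<g(s)\le K(s+s^2)$ and $s|g'(s)|+s^2|g''(s)|\le Kg(s)$.
- **(Slip)** The function $a(s)=m(s)/s^2$ is Lipschitz on $(0,\infty)$, and $a_*=\inf a>0$.
- **(P$_\vartheta$)** $\Phi\in C^\infty(0,\infty)$ and $\vartheta>2$. Moreover, $s^{\vartheta+2}\Phi''(s)\to\mu\in(0,\infty)$ as $s\to0$, and $\Phi''(s)=O(s^{-2})$ as $s\to\infty$.

Condition (M) holds for $m=u^n$ with $2\le n\le4$. Both (M) and (Slip) hold for $m=u^2$ and for $m=u^3+\beta u^2$ with any $\beta>0$. The potential $u^{-\vartheta}-u^{-2}$ satisfies (P$_\vartheta$).

**Theorem A.** *There is an absolute constant $\vartheta_0$ with the following property. Assume (M), (Slip) and (P$_\vartheta$). Let $\gamma>1$, and let $u_0$ be an $\mathcal F_0$-measurable random element of $H^\gamma(\mathbb T^2)$ with $\min u_0>0$ almost surely.*

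1. *If $\vartheta\ge\vartheta_0$, then (1.1) has, on the given stochastic basis, a unique positive solution with paths in*
$$C([0,\infty);H^\gamma)\cap L^2_{\rm loc}([0,\infty);H^{\gamma+2}).$$
*Almost surely, $u(t)\in C^\infty(\mathbb T^2)$ for all $t>0$, and $\min_{[0,T]\times\mathbb T^2}u>0$ for all $T<\infty$.*
2. *For every $\vartheta>2$, rupture is the only possible singularity. Almost surely, if the lifetime $\tau$ of the maximal positive solution is finite, then $u$ is uniformly Hölder continuous in space on $[0,\tau)$ and $\liminf_{t\uparrow\tau}\min u(t)=0$.*

No smallness of the data or the noise is required. To my knowledge, part 1 is new even without noise.

For the second result, put

$$
G(s)=\int_1^s\!\!\int_1^t\frac{dz\,dt}{m(z)},\qquad P(s)=\int_1^s\big(m\Phi''+\nu g'^2\big)\,dz .
$$

**Theorem B.** *Assume (M) and one of the following: (i) $\Phi=0$ and (Strat); (ii) (P$_\vartheta$) for some $\vartheta>2$. Let $u_0\in H^1(\mathbb T^2)$ be positive a.e., with $\int G(u_0)<\infty$. In case (ii) assume also $\int u_0^{-\vartheta}<\infty$.*

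*Then for every $T$ there are a stochastic basis, independent Brownian motions $W^k$ and an adapted process $u\ge0$ such that almost surely*

$$
u\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad \sup_{t\le T}\int G(u(t))<\infty,\qquad P(u)\in L^1_{t,x},
$$

*and, for all $\varphi\in C^\infty(\mathbb T^2)$ and $t\le T$,*

$$
\int (u(t)-u_0)\varphi=\int_0^t\!\!\int\Big[P(u)\Delta\varphi-\Delta u\,\nabla\cdot\big(m(u)\nabla\varphi\big)\Big]-\sum_k\int_0^t\Big(\int g(u)\psi_k\cdot\nabla\varphi\Big)dW^k. \tag{1.2}
$$

Theorem B includes the no-slip equation in the physical dimension, with or without the Lennard-Jones potential.

I have not computed $\vartheta_0$, and I do not claim that $\vartheta_0\le8$. Theorem B does not assert uniqueness. Unlike [16], it does not allow initial data with dry regions.

### Method

Let $e$ be the energy density. We measure its concentration by a periodic version of

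$$
\sup_{x,r}\int\Big(\frac{r}{r^2+|y-x|^2}\Big)^{\sigma}e(y)\,dy .
$$

Section 4 shows that, for small $\sigma$, the gradient flow strictly decreases this integral at every nearly maximizing pair $(x,r)$ with $r$ small. This is an inequality at a fixed time, and it takes the place of a maximum principle. Section 5 shows that the noise cannot overcome this decay.

The inequality remains valid for $\sigma=4/\vartheta$ when $\vartheta$ is large. At that exponent, a bound on the supremum excludes rupture.

Several ideas are borrowed. The possibility of slightly improving the critical energy bound is the theme of [4], where it is achieved by a different argument based on hole-filling. Step 3 of Proposition 4.2 adapts the inequalities of Bernis [2] and Grün [12]. The entropy $G$ is due to Bernis and Friedman [3], and its use against the energy produced by nonlinear noise goes back to [5]. Approximation by a vanishing repulsive potential was used in one dimension by Grün and Klein [13].

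## 2. Preliminaries

### Local theory

We use the following special case of [1, Theorem 1.6 and Propositions 1.7, 1.8].

**Proposition 2.1.** *Let $g>0$ and $\Phi$ be smooth on $(0,\infty)$, and let $u_0$ be as in Theorem A. Then (1.1) has a unique maximal positive solution, with lifetime $\tau>0$ and paths in $C([0,\tau);H^\gamma)\cap L^2_{\rm loc}([0,\tau);H^{\gamma+2})$. Almost surely $u\in C((0,\tau);C^j)$ for all $j$. For $0<t_0<T$ and $\theta\in(\frac12,1)$,*

$$
\mathbb P\Big(t_0<\tau<T,\ \ \sup_{[t_0,\tau)}\|u\|_{B^\theta_{4,4}}<\infty,\ \ \inf_{[t_0,\tau)\times\mathbb T^2}u>0\Big)=0. \tag{2.1}
$$

In the notation of [1], we use the admissible parameters $(p,\kappa,s,q)=(2,0,\gamma,2)$ for existence and $(4,\frac32-\theta,\frac12,4)$ for (2.1).

### Localization

Fix $t_0<T$ and put $\mathcal I=[t_0,T]\cap[t_0,\tau)$. In the a priori estimates we assume that $\tau>t_0$, that $u\in C([t_0,\tau);C^6)$, and that $\|u(t_0)\|_{C^1}+\|1/u(t_0)\|_\infty$ is bounded by a deterministic constant.

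For smooth positive deterministic data this holds with $t_0=0$. In general, take $t_0>0$ and condition on the $\mathcal F_{t_0}$-events

$$\{\tau>t_0,\ \|u(t_0)\|_{C^1}+\|1/u(t_0)\|_\infty\le n\},$$

which exhaust $\{\tau>t_0\}$.

Let $\tau_l$ be the minimum of $T$ and the first time in $[t_0,\tau)$ at which $\|u\|_{C^6}+\|1/u\|_\infty\ge l$. By (2.1), $\tau_l<\tau$ almost surely, and the intervals $[t_0,\tau_l]$ exhaust $\mathcal I$. On these intervals, Itô's formula in $H^2$ applies to all functionals below, and the stochastic integrals are martingales.

### Splitting the potential

Assume (P$_\vartheta$). Choose a smooth cutoff $0\le\zeta\le1$ which equals $1$ near $0$ and is supported where $s^{\vartheta+2}\Phi''(s)/\mu\in[0.9,1.1]$. Define $\phi$ and $w$ by

$$
\phi''=\zeta\Phi''+(1-\zeta)\mu s^{-\vartheta-2},\qquad \phi(\infty)=\phi'(\infty)=0,\qquad w=\Phi''-\phi'' .
$$

Up to factors in $[0.9,1.1]$, the functions $\phi,\phi',\phi''$ agree with $\mu s^{-\vartheta}/(\vartheta(\vartheta+1))$ and its derivatives. Therefore

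$$
\phi>0,\qquad \phi'^2\le2\phi\phi'',\qquad \phi\le s^2\phi'',\qquad s|\phi'|\le2\vartheta\phi . \tag{2.2}
$$

After enlarging $K$, we also have

$$
0\le s^2\phi''\le K\phi,\qquad \phi\le Ks^{-2}\ \text{ for }s\ge1,\qquad |w|\le K(1+s)^{-2}, \tag{2.3}
$$

$$
\phi''\ge K^{-1}s^{-4}\ \text{ for }s\le1. \tag{2.4}
$$

If $\Phi=0$, put $\phi=w=0$. Conditions (M) and (2.3) imply

$$
g'^2\le C(1+g),\qquad |g''|+\frac{g'^2}{g}\le C\Big(1+\frac1s\Big),\qquad g|w|\le C,\qquad g^2\phi''\le C(1+\phi). \tag{2.5}
$$

### Notation and basic identities

We usually omit the argument $u$. Set

$$
p=-\Delta u+\phi',\qquad e=\tfrac12|\nabla u|^2+\phi,\qquad q=|\nabla^2u|^2+\phi''|\nabla u|^2,
$$

$$
h=mw+\nu g'^2,\qquad b_k=\nabla\cdot(g\psi_k).
$$

Then (1.1) reads $du=\nabla\cdot(m\nabla p+h\nabla u)\,dt+\sum_kb_k\,dW^k$, and the mass $\int u$ is conserved.

For a smooth weight $\eta>0$, put

$$
E_\eta=\int\eta e,\qquad D_\eta=\int\eta\, m|\nabla p|^2,\qquad Q_\eta=\frac12\sum_k\int\eta\big(|\nabla b_k|^2+\phi''b_k^2\big).
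$$

We write $E,D,Q$ when $\eta=1$, and we set $Z=\int q$. With $\xi=\eta p-\nabla\eta\cdot\nabla u$, Itô's formula gives

$$
dE_\eta=\Big[-\int(m\nabla p+h\nabla u)\cdot\nabla\xi+Q_\eta\Big]dt+\sum_k\Big(\int\eta\,(\nabla u\cdot\nabla b_k+\phi'b_k)\Big)dW^k. \tag{2.6}
$$

For every Lipschitz function $\zeta$, integration by parts gives

$$
\int\zeta q=\int\zeta\,\nabla p\cdot\nabla u-\int\nabla\zeta\cdot\nabla^2u\,\nabla u. \tag{2.7}
$$

In particular $Z=\int\nabla p\cdot\nabla u$. Replacing $\zeta$ by $\zeta^2$ and using Young's inequality, we obtain

$$
\int\zeta^2q\le2\int\zeta^2|\nabla p||\nabla u|+4\int|\nabla\zeta|^2|\nabla u|^2. \tag{2.8}
$$

## 3. The energy estimate for nonlinear noise

This section applies to any splitting $\Phi''=\phi''+w$ satisfying (2.3). It does not use (Slip).

**Proposition 3.1.** *Assume (M), (2.3), and at least one of (Strat) and (2.4). Suppose that $\int(u+e+G(u))\le N_0$ at time $t_0$. Then, on $\mathcal I$,*

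$$
Q\le C\sqrt{DE}+C(1+E)(1+Z). \tag{3.1}
$$

*Moreover, the random variable*

$$X=\sup_{\mathcal I}\Big(E+\int G(u)\Big)+\int_{\mathcal I}Z\,dt$$

*satisfies $\mathbb P(X>N)\le C/\log N$ for $N\ge2$. The constants depend only on $K,N_0,T,\nu$ and $\sum_k\|\psi_k\|^2_{C^2}$.*

*Proof.* **Entropy.** Since $G''=1/m$, the drift of $\int G(u)$ is

$$
-Z-\int w|\nabla u|^2-\nu\int|\nabla\log g|^2+\frac12\sum_k\int\big(\psi_k\cdot\nabla\log g+\nabla\cdot\psi_k\big)^2 .
$$

Under (Strat), the last two terms add up to the constant $\frac12\sum_k\int(\nabla\cdot\psi_k)^2$. Under (2.4), their sum is at most

$$C+C\int u^{-2}|\nabla u|^2\le C+\tfrac14Z+C\int|\nabla u|^2 .$$

Interpolation gives $\|\nabla u\|_2^2\le\varepsilon Z+C_\varepsilon\|u\|_1^2$. So in both cases the drift is at most $C-\frac12Z$. As $G\ge0$, the maximal inequality for nonnegative supermartingales yields

$$
\mathbb P\Big(\sup_{\mathcal I}\int G(u)+\int_{\mathcal I}Z\,dt>n\Big)\le\frac Cn. \tag{3.2}
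$$

**Proof of (3.1).** We have

$$
\int\frac{|\nabla u|^4}{u^2}=\int\frac{\nabla\cdot(|\nabla u|^2\nabla u)}u\le C\int\frac{|\nabla u|^2}{u}|\nabla^2u|,
$$

and hence $\int u^{-2}|\nabla u|^4\le CZ$. Ladyzhenskaya's inequality gives $\int|\nabla u|^4\le CEZ$. Thus

$$
A:=\int(1+u^{-2})|\nabla u|^4\le C(1+E)Z.
$$

By Poincaré's inequality and mass conservation, $\int u^4\le C(1+A)$. Expanding $b_k$ and using (2.5), we find

$$
Q\le C\int\Big(g'^2q+g''^2|\nabla u|^4+g'^2|\nabla u|^2+g^2+g^2\phi''\Big)\le C\Big(1+E+Z+A+\int gq\Big).
$$

Finally, (2.8) with $\zeta=\sqrt{g(u)}$ gives $\int gq\le C\sqrt{DE}+CA$. This proves (3.1).

**Energy.** By (2.5), $|\int mw\nabla u\cdot\nabla p|\le C\sqrt{DE}$. By (2.7),

$$
-\int g'^2\nabla u\cdot\nabla p=-\int g'^2q-2\int g'g''\,\nabla u\cdot\nabla^2u\nabla u\le\int g''^2|\nabla u|^4\le CA .
$$

Therefore the drift of $E$ in (2.6) is at most $-\frac12D+C(1+E)(1+Z)$. It follows that

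$$(1+E)\exp\Big(-C\int_{t_0}^t(1+Z)\Big)$$

is a nonnegative local supermartingale. Together with (3.2), this shows that $X\le n+ne^{C(T+n)}$ outside an event of probability at most $C/n$. For large $N$, take $n=c\log N$. ∎

## 4. Concentrated energy is dissipated

In this section $u>0$ is a fixed smooth function, and $\phi$ satisfies (2.2). The constants $c,C$ are absolute.

Let

$$\rho(y)=\pi^{-1}(\sin^2\pi y_1+\sin^2\pi y_2)^{1/2}.$$

Then $\rho(x-y)$ is a metric on $\mathbb T^2$, and $\frac2\pi|y|\le\rho(y)\le|y|$ on $[-\frac12,\frac12]^2$. Also $|\nabla\rho^2|\le2\rho$ and $|\nabla^2\rho^2|\le C$.

For $0<\sigma\le\frac1{10}$, $x\in\mathbb T^2$ and $r>0$, define

$$
\ell(y)=\Big(1+\frac{\rho(y-x)^2}{r^2}\Big)^{1/2},\qquad \eta=\ell^{-2\sigma},
$$

$$
Y(x,r)=r^{-\sigma}E_\eta=\int\Big(\frac r{r^2+\rho(y-x)^2}\Big)^\sigma e\,dy,\qquad \Lambda_\sigma=\sup_{x,r}Y(x,r).
$$

The kernel in $Y$ has integral at most $C\min(r^\sigma,r^{-\sigma})$. Hence the supremum is attained, and it depends continuously on $e\in L^\infty$.

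We call $(x,r)$ **$\lambda$-critical** if $\Lambda_\sigma\le\lambda$ and $Y(x,r)\ge(1-\sigma)\lambda$.

We first record Morrey's lemma, keeping track of the dependence on $\sigma$.

**Lemma 4.1.** *If $\Lambda_\sigma\le\lambda$, then $\int_{B_R(x)}e\le2\lambda R^\sigma$ for all $x$ and all $R\le\frac12$. Moreover,*

$$
|u(x)-u(y)|\le C(\lambda/\sigma)^{1/2}\rho(x-y)^{\sigma/2}. \tag{4.1}
$$

*Proof.* The first claim holds because $\eta\ge\frac12$ on $B_r(x)$. Extend $u$ periodically. By covering, $F(R):=\int_{B_R(x)}|\nabla u|^2\le C\lambda R^\sigma$ for $R\le2$. Hence

$$
\int_{B_R(x)}\frac{|\nabla u|^2}{|z-x|^{\sigma/2}}\,dz=\frac{F(R)}{R^{\sigma/2}}+\frac\sigma2\int_0^R\frac{F(t)}{t^{1+\sigma/2}}\,dt\le C\lambda R^{\sigma/2}.
$$

Since $\int_{B_R}|z|^{\sigma/2-2}dz=4\pi R^{\sigma/2}/\sigma$, the Cauchy–Schwarz inequality gives

$$\int_{B_R(x)}|\nabla u||z-x|^{-1}dz\le C(\lambda/\sigma)^{1/2}R^{\sigma/2}.$$

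Let $B$ be the disc with diameter $[x,y]$, and let $u_B$ be the mean of $u$ on $B$. Apply the standard estimate $|u(x)-u_B|\le C\int_B|\nabla u||z-x|^{-1}dz$ at $x$ and at $y$. ∎

The following is the main estimate of the paper.

**Proposition 4.2.** *There are absolute constants $c_0\in(0,\frac1{10}]$ and $c_1>0$ with the following property. Assume (Slip) and $\sigma\le4/\vartheta$. Let $(x,r)$ be $\lambda$-critical, with $r\le\sigma$. Suppose that, for some $\omega\ge0$,*

$$
\sigma(1+\omega)\le c_0,\qquad |a(u(y))-a(u(x))|\le\omega\,a_*\,\ell(y)^\sigma\quad\text{for all }y. \tag{4.2}
$$

*Then, with $\xi=\eta p-\nabla\eta\cdot\nabla u$,*

$$
\int m\nabla p\cdot\nabla\xi\ge\tfrac12D_\eta,\qquad \int m|\nabla\xi|^2\le3D_\eta,\qquad D_\eta\ge c_1a_*\lambda^2r^{2\sigma-4}. \tag{4.3}
$$

*Proof.* Put $H^2=\lambda r^\sigma$. Replace $u$ by $H^{-1}u(x+r\,\cdot)$ and $\phi$ by $r^2H^{-2}\phi(H\,\cdot)$. This preserves (2.2).

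We now work on a torus of side $1/r\ge1/\sigma$, with $\varrho(y)=\rho(ry)/r$ and $\ell^2=1+\varrho^2$. Write $a(y)$ for the original quantity $a(u(x+ry))$, and set $m=a(y)u^2$. Each original integral in (4.3) is $H^4r^{-4}$ times its rescaled version.

Criticality gives

$$
\int\eta e\ge1-\sigma,\qquad \int\Big(\frac R{R^2+\varrho^2}\Big)^\sigma e\le1\quad\text{for all }R>0. \tag{4.4}
$$

Also, (4.1) holds with $\lambda=1$ and with $\varrho$ in place of $\rho$. Set

$$\mathcal D=\int\ell^{-3\sigma}u^2|\nabla p|^2 .$$

In Steps 1–5 we prove that

$$
\mathcal D\ge c,\qquad \int\ell^{-2}u^2\big(p^2+|\nabla^2u|^2+|\nabla u|^2\big)\le\frac C\sigma\,\mathcal D. \tag{4.5}
$$

**Step 1: a fixed part of the energy lies at unit scale.** Take $R=64$ in (4.4) and put $k=R(1+\varrho^2)/(R^2+\varrho^2)$. Then $\int\eta k^\sigma e\le1$. Since $k^\sigma\ge1+\sigma\log k$, it follows that $\int\eta e\log k\le1$.

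We have $k\ge1/64$ everywhere and $k\ge32$ on $\{\varrho\ge64\}$. So $\alpha=\int_{\{\varrho<64\}}\eta e$ satisfies

$$(1-\sigma-\alpha)\log32-\alpha\log64\le1 .$$

This gives $\alpha\ge\frac14$. By the Cauchy–Schwarz inequality,

$$
\int_{\{\varrho<64\}}e^2\ge c. \tag{4.6}
$$

**Step 2: auxiliary weights.** For $1\le R\le\sigma^{-1/2}$, put $\chi=(1+\varrho^2/R^2)^{-1/2}$. Then

$$
|\nabla\chi|\le\chi/R,\qquad \ell^{-1}\le\chi\le\min(1,R/\ell)\le(R/\ell)^{3\sigma}\le2\ell^{-3\sigma}.
$$

Consequently, for every such $R$,

$$
\int\chi\,\ell^\sigma e\le2,\qquad \int\chi^2u^2|\nabla p|^2\le2\mathcal D. \tag{4.7}
$$

We shall also use the following inequality. If $0<d\le R$ and $f=f_1+f_2\in H^1$, then

$$
\int\chi^2f^2\le Cd^2\int\chi^2|\nabla f|^2+\frac C{d^2}\Big(\int\chi|f_1|\Big)^2+C\int\chi^2f_2^2. \tag{4.8}
$$

To prove it, tile the torus by squares $\square$ with side in $[d/2,d]$. Poincaré's inequality gives

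$$\int_\square f^2\le Cd^2\int_\square|\nabla f|^2+8d^{-2}\Big(\int_\square|f_1|\Big)^2+2\int_\square f_2^2 .$$

On each square, $\chi$ varies by a factor of at most $\exp(\sqrt2)$. Multiply by $\max_\square\chi^2$ and sum.

**Step 3: a Bernis inequality with a potential.** Put

$$
I_1=\int\chi^2eq,\qquad I_2=\int\chi^2\frac{|\nabla u|^6}{u^2},\qquad I_3=R^{-2}\int\chi^2e^2 .
$$

Integration by parts gives

$$I_2=\int u^{-1}\nabla\cdot(\chi^2|\nabla u|^4\nabla u)\le C\sqrt{I_2}\,\sqrt{I_1+I_3}.$$

Hence $I_2\le C(I_1+I_3)$.

From $\nabla e=\nabla^2u\nabla u+\phi'\nabla u$ and (2.2) we obtain the pointwise bounds

$$
|\nabla e|^2\le4eq,\qquad -\nabla e\cdot\nabla^2u\nabla u\le\tfrac14\phi'^2|\nabla u|^2\le\tfrac12eq,\qquad \frac{e^2|\nabla u|^2}{u^2}\le\frac{|\nabla u|^6}{2u^2}+2eq. \tag{4.9}
$$

Apply (2.7) with $\zeta=\chi^2e$. By (4.7) and (4.9),

$$
I_1\le C\sqrt{\mathcal D}\,\sqrt{I_1+I_2}+\tfrac12I_1+C\sqrt{I_1I_3}.
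$$

It follows that $I_1\le C(\mathcal D+I_3)$.

Next, (4.8) with $f=f_1=e$ gives

$$
\int\chi^2e^2\le C(d^2I_1+d^{-2})\qquad(0<d\le R). \tag{4.10}
$$

Choosing $d$ to be a small absolute multiple of $R$, we absorb the multiple of $I_1$ coming from $I_3$. We conclude that

$$
I_1\le C(\mathcal D+R^{-4}). \tag{4.11}
$$

**Step 4: lower bounds for the dissipation.** By (4.6), (4.11), and (4.10) with $d=R$,

$$c\le C(R^2\mathcal D+R^{-2}).$$

Take $R$ to be a large absolute constant, which is allowed if $c_0$ is small. This proves $\mathcal D\ge c$. Using (4.11) and (4.10) again, now with $d=1$, we get

$$
\int\chi^2(eq+e^2)\le C\mathcal D\qquad\text{for all }1\le R\le\sigma^{-1/2}. \tag{4.12}
$$

Next we show that $\mathcal D$ controls the height of the film. For $64\le R\le\sigma^{-1/2}$, let

$$\zeta=\min\{1,(2-\varrho/R)_+\},\qquad M=\min_{\{\varrho\le2R\}}u .$$

On the support of $\zeta$ we have $\chi\ge5^{-1/2}$ and $u\ge M$. Hence (2.8) and (4.7) give

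$$\int\zeta^2q\le C(M^{-1}\sqrt{\mathcal D}+R^{-2}).$$

By (4.9), $|\nabla\sqrt e|^2\le q$. For small $c_0$, the support of $\zeta$ lies inside one period cell. So (4.6) and Ladyzhenskaya's inequality in $\mathbb R^2$ give

$$
c\le\int\zeta^4e^2\le C\int\zeta^2e\int|\nabla(\zeta\sqrt e)|^2\le C\big(M^{-1}\sqrt{\mathcal D}+R^{-2}\big).
$$

With $R$ again a large absolute constant, this yields $M^2\le C\mathcal D$. By (4.1), $u\le C(M+\sigma^{-1/2})\ell^{\sigma/2}$. Therefore

$$
u^2\le C\sigma^{-1}\mathcal D\,\ell^\sigma\quad\text{everywhere}. \tag{4.13}
$$

**Step 5: second derivatives and pressure.** From now on take $R=\sigma^{-1/2}$. By (4.13) and (4.7),

$$\int\chi^2u^2|\nabla u|^2\le C\mathcal D/\sigma .$$

Apply (2.8) with $\zeta=\chi u$, and use (4.12). This gives

$$
\int\chi^2u^2q\le C\int\chi^2\big(u^2|\nabla p|^2+u^2|\nabla u|^2+|\nabla u|^4\big)\le C\mathcal D/\sigma .
$$

To estimate $p$, consider $f=up-\phi$. In its gradient the terms $\phi'\nabla u$ cancel:

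$$
\nabla f=u\nabla p-\Delta u\,\nabla u .
$$

Hence $\int\chi^2|\nabla f|^2\le C\mathcal D$, by (4.7) and (4.12).

Write $f=f_1+f_2$ with $f_1=u\phi'-\phi$ and $f_2=-u\Delta u$. Then

$$|f_1|\le(2\vartheta+1)\phi\le9e/\sigma .$$

This is the only place where the size of $\vartheta$ enters. Inequality (4.8) with $d=\sigma^{-1/2}$ gives

$$
\int\chi^2f^2\le C\sigma^{-1}\mathcal D+C\sigma\cdot\sigma^{-2}+C\sigma^{-1}\mathcal D\le C\mathcal D/\sigma .
$$

Since $|up|\le|f|+e$ and $\ell^{-1}\le\chi$, this completes the proof of (4.5).

**Step 6: conclusion.** Put $a_0=\max\{a_*,\,a(0)/(1+\omega)\}$. By (4.2), we have $a(0)\le(1+\omega)a(y)\ell^\sigma$ and $a(y)\le a(0)+\omega a_*\ell^\sigma$. Therefore

$$
a_0\ell^{-\sigma}\le a(y)\le(1+2\omega)a_0\ell^\sigma .
$$

In particular $D_\eta\ge a_0\mathcal D\ge ca_*$. After scaling back, this is the third claim in (4.3).

Now write

$$\nabla\xi=\eta\nabla p+V,\qquad V=p\nabla\eta-\nabla^2u\nabla\eta-\nabla^2\eta\nabla u .$$

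Since $|\nabla\eta|+|\nabla^2\eta|\le C\sigma\eta/\ell$, estimate (4.5) gives

$$
\int\frac{m|V|^2}{\eta}\le C\sigma^2(1+\omega)a_0\cdot\frac{\mathcal D}{\sigma}\le Cc_0D_\eta\le\tfrac14D_\eta,
$$

provided $c_0$ is small. The first two claims in (4.3) follow from the Cauchy–Schwarz inequality and $\eta\le1$. ∎

## 5. The noise does not concentrate energy

**Proposition 5.1.** *Assume (M), (Slip) and (P$_\vartheta$), and let $0<\sigma\le\min(c_0,4/\vartheta)$. Let $S\ge t_0$ be a stopping time, and let $N,r_0>0$ be deterministic. Suppose that at all times $t\in\mathcal I$ with $t\le S$:*

- *$E\le N$;*
- *for every $\lambda\ge1$, condition (4.2) holds at every $\lambda$-critical pair $(x,r)$ with $r\le r_0$.*

*Then $\sup_{t\in\mathcal I,\,t\le S}\Lambda_\sigma(u(t))<\infty$ almost surely.*

*Proof.* Constants may now depend on $N,\sigma,T$, the initial bounds and the coefficients. They do not depend on $\lambda,x,r$ or $l$.

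Put $r_\lambda=(N/\lambda)^{1/\sigma}$. Take $\lambda\ge1$ so large that $\Lambda_\sigma(u(t_0))\le\lambda/2$ and $r_\lambda\le\min(r_0,\sigma)$. Define

$$
S'=S\wedge\tau_l\wedge\inf\{t\in\mathcal I:\Lambda_\sigma(u(t))\ge\lambda\}.
$$

**Step 1: the drift at a critical pair.** Fix $(x,r)$ with $r\le r_\lambda$, and put $H^2=\lambda r^\sigma$. Consider a time $t\le S'$ at which this pair is $\lambda$-critical.

By (4.3), $D_\eta\ge cr^{-3}$. In particular, $D_\eta$ is as large as we wish once $\lambda$ is large. Since $\eta\ge cr^{2\sigma}$,

$$
D\le Cr^{-2\sigma}D_\eta\le CD_\eta^{9/8}.
$$

As $\vartheta>2$ and $E\le N$, we have $\int u^{-2}\le C$. Therefore

$$
J:=\int\frac{|\nabla u|^2}{u^2}=\int\frac{\Delta u}u\le C\sqrt Z,\qquad Z=\int\nabla p\cdot\nabla u\le\sqrt{DJ/a_*}.
$$

It follows that $Z\le CD^{2/3}\le CD_\eta^{3/4}$. By (3.1), also $Q_\eta\le Q\le CD_\eta^{3/4}$.

By (2.5), $|h|\le Cg(1+1/u)$. So (4.3) gives

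$$
\Big|\int h\nabla u\cdot\nabla\xi\Big|\le C\sqrt{D_\eta}\,\sqrt{1+J}\le CD_\eta^{3/4}.
$$

For large $\lambda$, the drift of $E_\eta$ in (2.6) is therefore at most

$$-\tfrac12D_\eta+CD_\eta^{3/4}\le-\tfrac14D_\eta .$$

By the Cauchy–Schwarz inequality and $\phi'^2\le2\phi\phi''$, the quadratic variation of $E_\eta$ has density at most $4E_\eta Q_\eta\le CH^2D_\eta^{3/4}$.

**Step 2: one pair.** Put $z=(Y(x,r)/\lambda-1+\sigma)_+$. Then $z(t_0)=0$. Up to time $S'$, the pair is $\lambda$-critical whenever $z>0$. By Step 1 and Itô's formula, the drift of $z^9$ is at most

$$
\tfrac94H^{-2}z^7\big(CD_\eta^{3/4}-zD_\eta\big).
$$

This expression is positive only if $0<z\le CD_\eta^{-1/4}$. In that case it is at most $CH^{-2}D_\eta^{-1}\le Cr^{3-\sigma}$. Hence $\mathbb E\,z(S')^9\le Cr^{3-\sigma}$, and Markov's inequality gives

$$
\mathbb P\Big(Y(x,r)\ge(1-\tfrac\sigma2)\lambda\ \text{ at time }S'\Big)\le Cr^{3-\sigma}. \tag{5.1}
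$$

**Step 3: all pairs.** For $j\ge0$, let $s_j=r_\lambda\exp(-j/4)$. Choose an $(s_j/4)$-dense set $\mathcal N_j\subset\mathbb T^2$ with at most $Cs_j^{-2}$ points.

Suppose that $\Lambda_\sigma(u(S'))=\lambda$, and let $(x,r)$ attain the supremum. Then $\lambda r^\sigma=E_\eta\le N$, so $r\le r_\lambda$. Differentiating the kernel gives

$$|r\partial_r\log Y|\le\sigma,\qquad |\nabla_x\log Y|\le\sigma/r .$$

So there are $j\ge0$ and $x'\in\mathcal N_j$ with

$$Y(x',s_j)\ge\exp(-\sigma/2)\lambda\ge(1-\tfrac\sigma2)\lambda .$$

By (5.1) and a union bound,

$$
\mathbb P\big(\Lambda_\sigma(u(S'))=\lambda\big)\le C\sum_js_j^{1-\sigma}\le Cr_\lambda^{1-\sigma}.
$$

Let $l\to\infty$ and then $\lambda\to\infty$. ∎

## 6. Proof of Theorem A

Set $\vartheta_0=8/c_0$. We work under the localization of Section 2, with $t_0>0$.

**Hölder continuity for every $\vartheta>2$.** For large integers $N$, let

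$$S_N=\inf\{t\in\mathcal I:E\ge N\},\qquad \inf\emptyset=\infty .$$

By Proposition 3.1, almost surely $S_N=\infty$ for some $N$.

Up to time $S_N$, every $\lambda$-critical pair satisfies $\lambda r^\sigma\le2N$. At such a pair, (4.1) gives

$$
|u(y)-u(x)|\le C(N/\sigma)^{1/2}\ell(y)^{\sigma/2}.
$$

Since $a$ is Lipschitz, the second condition in (4.2) holds with $\omega=C(N/\sigma)^{1/2}$, where $C$ depends only on $a$. For this choice, $\sigma(1+\omega)\to0$ as $\sigma\to0$.

Thus Proposition 5.1 applies with $S=S_N$ and some small $\sigma_N\le\min(c_0,4/\vartheta)$. We conclude that almost surely there is an $N$ such that

$$
S_N=\infty,\qquad \sup_{\mathcal I}\Lambda_{\sigma_N}<\infty. \tag{6.1}
$$

By (4.1) and mass conservation, $u$ is then bounded in $H^1\cap C^{\sigma_N/2}$ on $\mathcal I$. Consequently

$$
\|u(\cdot+y)-u\|_4^4\le\|u(\cdot+y)-u\|_\infty^2\,\|u(\cdot+y)-u\|_2^2\le C|y|^{2+\sigma_N}.
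$$

So $u$ is bounded on $\mathcal I$ in $B^\theta_{4,4}$ for every rational $\theta\in(\frac12,\frac12+\frac{\sigma_N}4)$. By (2.1), almost surely on $\{t_0<\tau<T\}$,

$$\inf_{[t_0,\tau)\times\mathbb T^2}u=0 .$$

Letting $t_0\downarrow0$ and $T\uparrow\infty$ along sequences proves part 2.

**No rupture for $\vartheta\ge\vartheta_0$.** Now put $\sigma=4/\vartheta\le c_0/2$. For large integers $N$ and $N'$, let

$$S=S_N\wedge\inf\{t\in\mathcal I:\Lambda_{\sigma_N}\ge N'\}.$$

Up to time $S$, estimate (4.1) gives, for all $x,y$ and $r$,

$$
|a(u(y))-a(u(x))|\le C_{N,N'}\,r^{\sigma_N/2}\,\ell(y)^{\sigma}.
$$

So (4.2) holds with $\omega=1$ for all $r$ below a deterministic $r_0$. Proposition 5.1 shows that $\Lambda_\sigma$ is almost surely bounded up to $S$. By (6.1), almost surely $S=\infty$ for some $N,N'$. Hence

$$\lambda:=\sup_{\mathcal I}\Lambda_{4/\vartheta}<\infty\quad\text{almost surely}.$$

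Fix such a path and a time $t\in\mathcal I$. Let $\delta=\min u(t)$ be attained at $x$, and put $R=\delta^{2/\sigma}=\delta^{\vartheta/2}$. If $R>\frac12$, then $\delta>2^{-2/\vartheta}$.

If $R\le\frac12$, then (4.1) gives $u\le C_\lambda\delta$ on $B_R(x)$. Since $\phi(s)\ge cs^{-\vartheta}$, Lemma 4.1 yields

$$
c\,C_\lambda^{-\vartheta}=c\,(C_\lambda\delta)^{-\vartheta}R^2\le\int_{B_R(x)}\phi(u)\le2\lambda R^\sigma=2\lambda\delta^2 .
$$

In both cases $\delta$ has a positive lower bound independent of $t\in\mathcal I$. By part 2, $\mathbb P(t_0<\tau<T)=0$ for all $0<t_0<T$. Therefore $\tau=\infty$ almost surely. Uniqueness and smoothness follow from Proposition 2.1. ∎

## 7. Proof of Theorem B

**Approximation.** Let $u_0^j$ be the heat flow of $u_0$ at time $1/j$. It is smooth and strictly positive. By Jensen's inequality, this smoothing does not increase $\int|\nabla u_0|^2$, $\int G(u_0)$ or $\int\phi(u_0)$.

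Fix $\vartheta'>\vartheta_0$, with also $\vartheta'>\vartheta$ in case (ii). For $\varepsilon_j\in(0,1)$ tending to $0$, define

$$
\kappa_j(s)=\frac{s+\varepsilon_j}{1+\varepsilon_js},\qquad g_j(s)=s\,\frac{g(\kappa_j(s))}{\kappa_j(s)},\qquad \Phi_j=\Phi+\varepsilon_js^{-\vartheta'},\qquad \phi_j=\phi+\varepsilon_js^{-\vartheta'}.
$$

We have

$$\varepsilon_j\le\kappa_j\le\min(1+s,\varepsilon_j^{-1}),\qquad 0\le\kappa_j'\le1,\qquad s\kappa_j'\le\kappa_j,\qquad s^2|\kappa_j''|\le2\kappa_j .$$

Hence each $g_j$ satisfies (Slip), and (M) holds uniformly in $j$. The splittings $\Phi_j''=\phi_j''+w$ satisfy (2.3) uniformly, and in case (ii) they also satisfy (2.4) uniformly.

Let $m_j,G_j,P_j$ be the associated functions. Then $g_j,m_j,m_j',G_j,P_j$ converge to $g,m,m',G,P$ locally uniformly on $(0,\infty)$. By (M), (2.5) and the power-law form of $\phi_j$,

$$
g_j+m_j+|m_j'|\le C(1+s^4),\qquad |P_j|\le C(1+s^3+s\phi_j). \tag{7.1}
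$$

Choose $\varepsilon_j$ so small that $\int(G_j+\phi_j)(u_0^j)$ stays bounded.

The potential $\Phi_j$ satisfies (P$_{\vartheta'}$). So Theorem A provides global positive solutions $u_j$ with data $u_0^j$. They satisfy (1.2) with $g_j,m_j,P_j$ in place of $g,m,P$. Apply Proposition 3.1 with the splitting $\phi_j''+w$. It shows that the corresponding random variables $X_j$ are bounded in probability.

**Tightness.** Stop $u_j$ when $E+\int_0^tZ$ reaches $N$. Until then, $u_j$ is bounded in $L^n(\mathbb T^2)$ for every finite $n$, and $\|\nabla u_j\|_4\le C_NZ^{1/4}$.

By (1.2) and (7.1), the drift of $u_j$ has $H^{-4}$-norm at most $C_N(1+Z^{3/4})$. Also $\sum_k\|b_k\|^2_{H^{-4}}\le C_N$. Hölder's inequality, the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion now show that $u_j$ is bounded in probability in

$$
C^{1/4}([0,T];H^{-4})\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
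$$

By the Arzelà–Ascoli theorem and interpolation, this space embeds compactly into the Polish space

$$\mathcal X=C([0,T];L^2)\cap L^2(0,T;H^1).$$

Apply the theorems of Prokhorov and Skorokhod to $(u_j,(W^k)_k,X_j)$. After passing to a subsequence and changing the probability space, we may assume that almost surely $u_j\to u$ in $\mathcal X$, each driving Brownian motion converges uniformly, and $\sup_jX_j<\infty$. Equality of laws preserves the approximate equations and the relation between $X_j$ and $u_j$.

**Passage to the limit.** Fix a path with these properties. Then $u\in L^\infty(0,T;H^1)$ and $u_j\rightharpoonup u$ in $L^2(0,T;H^2)$. The gradients $\nabla u_j$ are bounded in $L^4_{t,x}$, so they converge in $L^3_{t,x}$.

By (M), $G(0+)=\infty$. Each $G_j$ is nonnegative and decreases on $(0,1)$. Therefore $\liminf G_j(s_j)\ge G(s)$ whenever $s_j\to s\ge0$. Fatou's lemma gives $\sup_t\int G(u(t))<\infty$. In particular, $u(t)>0$ a.e. for every $t$.

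It follows that $g_j(u_j)$, $m_j(u_j)$, $m_j'(u_j)$ and $P_j(u_j)$ converge in measure to $g(u)$, $m(u)$, $m'(u)$ and $P(u)$. By (7.1), the first three converge in $L^n_{t,x}$ for every finite $n$.

For a measurable set $U\subset(0,T)\times\mathbb T^2$, splitting at the level $u_j=\delta$ gives

$$
\iint_Uu_j\phi_j(u_j)\le\delta TX_j+C_\delta|U| .
$$

So $P_j(u_j)$ is uniformly integrable and converges in $L^1_{t,x}$.

Moreover, $\nabla\cdot(m_j(u_j)\nabla\varphi)$ converges strongly in $L^2_{t,x}$, while $\Delta u_j$ converges weakly there. Hence the deterministic integrals in (1.2) converge.

Independence of future Brownian increments from the past of $(u_j,W_j)$ passes to the limit. So the limiting $W^k$ are independent Brownian motions for the augmented filtration generated by $u$ and $(W^k)_k$.

The integrands $\big(\int g_j(u_j)\psi_k\cdot\nabla\varphi\big)_k$ converge almost surely in $L^2(0,T;\ell^2)$. When the integrands and the Brownian motions converge in this sense, the stochastic integrals converge in probability in $L^2(0,T)$ [7, Lemma 2.1]. This proves (1.2) for almost every $t$. Both sides are continuous in time, so it holds for every $t$. ∎
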